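\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\card}{Card}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title{\textbf{The sharp cost of range-based scalar quantization of matrix products}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error made by quantizing the factors of a product of an $m\times K$ matrix and a $K\times n$ matrix can be reduced by changing the inner basis. Sao, Miniskar, Valero-Lara, Teranishi and Seal proved that the best basis comes within a factor $O(\ln(K(m+n)))$ of a nuclear-norm lower bound. They asked whether this gap is bounded and, if not, how it grows. We solve this problem: in the worst case the gap is of order $\ln(2\min\{m,n,K\})$, for all dimensions. We also find the leading constant in the main regimes. For square matrices of size $N$ the gap is equivalent to $\ln N$, half of what a random rotation gives. The main step is a sharp flattening theorem: any $N$ vectors, in any dimension, can be rotated so that their overall peak-to-average ratio is at most $(\sqrt{\ln N}+C)^2$.

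\medskip
\noindent\textbf{MSC 2020 subject classifications:} 60B20, 15A60, 94A29.

\noindent\textbf{Key words and phrases:} scalar quantization, matrix multiplication, nuclear norm, peak-to-average ratio, \v{S}id\'ak's inequality, concentration of measure.
\end{abstract}

\section{Introduction}

A rotation that spreads the mass of a vector over its coordinates is one of the basic devices of randomized computation. It underlies the fast Johnson--Lindenstrauss transform \cite{AC} and communication-efficient mean estimation \cite{SYKM}, and it is now routinely applied before the weights and activations of large neural networks are rounded \cite{QuIP,QuaRot}. The reason is simple. The step of a scalar grid is proportional to the largest entry to be represented, so that a flat vector is rounded more accurately than a spiky one. In a matrix product $AB$ the device leaves the result unchanged, since $AB=(AT)(T^{-1}B)$ for every invertible $T$.

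A random rotation of $\R^K$ does not produce perfectly flat vectors. The largest squared coordinate exceeds the average one by a factor close to $2\ln K$. This is one motivation for fitting the transform to the data, as is done in \cite{SpinQuant}. One would then like to know how much a fitted transform can be guaranteed to gain.

Sao, Miniskar, Valero-Lara, Teranishi and Seal \cite{Sao} gave this question a precise form. Under dithered quantization, they bounded the leading term of the error from below by a multiple of the squared nuclear norm of $AB$. They showed that the bound is attained within a factor of two if the rows and the columns of the output may also be rotated. These outer rotations are often unavailable, because the outer indices stand for tokens or channels. With the inner transform $T$ alone, they obtained a gap of at most $C\ln(K(m+n))$, and they had no lower bound on it beyond the constant $1$. Their Open Problem~1 asks whether the gap is bounded independently of the dimensions and, otherwise, for its sharp growth in $m$, $n$ and $K$.

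We answer both questions. The worst inputs have an intermediate rank. Vectors of small rank can be flattened by repeating coordinates, while vectors of large rank leave enough freedom to remove their peaks. For $N$ vectors the two mechanisms meet at rank $\sqrt N$. We show that they can be combined without loss for arbitrary vectors, and that no invertible transform does better.

Several of our techniques have classical origins. The use of \v{S}id\'ak's inequality \cite{Sidak} to find a point in many slabs at once is due to Gluskin \cite{Gluskin89} and Giannopoulos \cite{Gian}, in connection with Spencer's theorem \cite{Spencer}. Rothvoss \cite{Rothvoss} plays such a probability bound against concentration of measure. Those arguments produce one vector, whereas we need a complete orthonormal basis and an exact constant. Diluting uncontrolled vectors among controlled ones is familiar from the construction of bounded orthonormal and biorthogonal systems \cite{OP}. Our lower bound combines a greedy selection in the manner of Dvoretzky and Rogers \cite{DR} with the net argument for random polytopes of \cite{Gluskin81}.

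Two other lines of work remove the logarithm by changing the problem. Kashin representations \cite{LV} use redundant coordinates and a nonlinear encoder. Ordentlich and Polyanskiy \cite{OP1,OP2} study general codes for matrix products. Here the preprocessing is linear, the inner dimension is fixed, and the grids are scalar.

Our results are the following.
\begin{itemize}
\item The worst-case gap is unbounded, and it is of order $\ln(2\min\{m,n,K\})$ for all $m$, $n$ and $K$. This settles \cite[Open Problem 1]{Sao}. The lower bound covers all invertible transforms, however badly conditioned.
\item When $\ln m\sim\ln n$, or when $K^2\le\min\{m,n\}$, the gap is equivalent to $\min\{2\ln K,\ln m,\ln n\}$. In the remaining shapes we determine the leading constant up to a factor of two for given noise levels, and exactly for the least favorable noise levels.
\item We prove a nonasymptotic flattening theorem for arbitrary finite families of vectors, with the optimal leading constant.
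\item We construct a tight frame that no linear expansion with a dual of small Frobenius norm can flatten.
\end{itemize}

Section~\ref{s:frame} describes the problem and reduces its upper bound to flattening. The theorems are stated and discussed in Section~\ref{s:results}. Section~\ref{s:tools} collects the tools, which are proved in Section~\ref{s:proofs}. The two theorems are proved in Appendix~\ref{s:app}.

\section{Framework and Notations}\label{s:frame}

We write $|\cdot|$ and $\|\cdot\|_\infty$ for the Euclidean norm and the sup-norm of a vector. For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the operator, Frobenius and nuclear norms. We set $x_+=\max\{x,0\}$. The letter $\gamma$ stands for a standard normal variable, and $C$ for a universal constant whose value may vary between occurrences.

\subsection{Dithered Quantization of a Product}

Let $A\in\R^{m\times K}$ and $B\in\R^{K\times n}$ with $AB\ne0$, and let $T\in\mathrm{GL}(K)$. In the model of \cite[Section 3]{Sao}, all entries of $AT$ and $T^{-1}B$ receive independent centered errors. In a row of $AT$, their variance is $c_A$ times the squared sup-norm of that row. In a column of $T^{-1}B$, it is $c_B$ times the squared sup-norm of that column. The noise levels $c_A,c_B>0$ are set by the bit widths. The part of the expected squared Frobenius error of the product that is linear in $(c_A,c_B)$ equals
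\[
\Phi(T)=c_A\|T^{-1}B\|_F^2\sum_{i=1}^m\|(AT)_{i,:}\|_\infty^2
+c_B\|AT\|_F^2\sum_{j=1}^n\|(T^{-1}B)_{:,j}\|_\infty^2 .
\]

\begin{definition}
The range gap of the pair $(A,B)$ and its worst-case value are
\[
\Gamma(A,B)=\frac{K\,\inf_{T\in\mathrm{GL}(K)}\Phi(T)}{(c_A+c_B)\|AB\|_*^2},
\qquad
\Gamma^*(m,n,K)=\sup_{AB\neq0}\Gamma(A,B).
\]
\end{definition}

It is proved in \cite{Sao} that $1\le\Gamma(A,B)\le C\ln(K(m+n))$.

\medskip
\noindent\textbf{Problem 1} (\cite[Open Problem 1]{Sao})\textbf{.} \textit{For fixed $c_A,c_B>0$, decide whether $\Gamma^*$ is bounded, and otherwise find its order of growth in $m$, $n$ and $K$.}
\medskip

Transposing the product exchanges $(m,c_A)$ and $(n,c_B)$. We therefore assume from now on that $m\ge n$.

\subsection{Balanced Factorizations}

The next statement is contained in \cite[Sections 5 and 6]{Sao}.

\begin{proposition}\label{p:bal}
There exist $T_\nu\in\mathrm{GL}(K)$ and matrices $\bar A,\bar B$ such that $AT_\nu\to\bar A$, $T_\nu^{-1}B\to\bar B$ and $\|\bar A\|_F^2=\|\bar B\|_F^2=\|AB\|_*$. The rows of $\bar A$ and the columns of $\bar B$ lie in a common subspace of dimension $\rank(AB)$.
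\end{proposition}

Let us recall how it follows from the balancing identity $\inf_T\|AT\|_F\|T^{-1}B\|_F=\|AB\|_*$ of \cite[Section 5]{Sao}. Rescale a minimizing sequence so that the two norms agree, and pass to a subsequence along which both factors converge. If $AB=P\Sigma Q^\top$ is a thin singular value decomposition, then
\[
\|AB\|_*=\tr(P^\top\bar A\bar BQ)\le\|\bar A^\top P\|_F\|\bar BQ\|_F\le\|\bar A\|_F\|\bar B\|_F=\|AB\|_*.
\]
Equality forces $\bar A=PP^\top\bar A$, $\bar B=\bar BQQ^\top$ and $\bar A^\top P=\bar BQ$. The range of the last matrix is the common subspace.

\subsection{Flattening}

\begin{definition}
For a family $z=(z_1,\dots,z_N)$ of vectors of $\R^K$, not all zero, we set
\[
F_K(z)=\min_{U\in\mathrm O(K)}\left(\frac{K\sum_i\|Uz_i\|_\infty^2}{\sum_i|z_i|^2}\right)^{1/2}.
\]
\end{definition}

Let $z$ consist of the rows of $\sqrt{c_A}\,\bar A$ and the columns of $\sqrt{c_B}\,\bar B$. Then $\sum_i|z_i|^2=(c_A+c_B)\|AB\|_*$. Moreover, $\Phi(T_\nu U^\top)$ tends to $\|AB\|_*\sum_i\|Uz_i\|_\infty^2$ for every $U\in\mathrm O(K)$. Consequently,
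\begin{equation}\label{e:red}
\Gamma(A,B)\le F_K(z)^2 ,
\end{equation}
where $z$ has $m+n$ members and spans a space of dimension $\rank(AB)$.

The following heuristic, which the proofs do not rely on, indicates the size of $F_K(z)^2$. Suppose that $N$ vectors are spread evenly in a subspace of dimension $k$. Rotating this subspace at random and repeating each coordinate $K/k$ times gives a ratio of about $2\ln k$. Alternatively, a random direction has about $Ne^{-t^2/2}$ standardized inner products larger than $t$. One may hope to remove them as long as there are fewer than $k$ of them, which suggests a ratio of about $2\ln(N/k)$. The better of the two values is largest at $k=\sqrt N$, where it equals $\ln N$.

\section{Theoretical Guarantees}\label{s:results}

We first state the flattening theorem, and then the solution of Problem~1.

\subsection{Optimal Flattening of a Finite Family}\label{s:flat}

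\begin{theorem}\label{t:flat}
Let $N,K\ge1$, and let $z_1,\dots,z_N\in\R^K$ span a space of dimension $r\ge1$. Then
\[
F_K(z)\le\sqrt{\min\{2\ln r,\ \ln N\}}+C .
\]
Conversely, set $\Lambda=\min\{2\ln K,\ln N\}$. There is a family of $N$ vectors of $\R^K$ with $F_K(z)^2\ge\Lambda-C\ln(2+\Lambda)$.
\end{theorem}

The bound in terms of $r$ is elementary. The substance of the upper bound is the term $\ln N$, with constant one. When $N=K$, a Haar rotation gives an expected squared ratio equivalent to $2\ln N$, whatever the vectors. Thus the best rotation always saves a factor of two asymptotically, and for some families it saves no more.

No assumption is made on the lengths of the vectors or on the spectrum of $\sum_iz_iz_i^\top$. A vector may have one component in a crowded subspace of small dimension and another one in general position. Flattening these components separately and adding their sup-norms would lose the constant. In the proof, the bound imposed on the second component in a coordinate depends on the value already taken there by the first one.

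\subsection{The Worst-Case Range Gap}\label{s:gap}

Recall that $m\ge n$, and set
\[
\Lambda_-=\min\{2\ln K,\ \ln n\},\qquad
\Lambda_+=\min\{2\ln K,\ 2\ln n,\ \ln m\}.
\]

\begin{theorem}\label{t:gap}
For all $m\ge n\ge1$, $K\ge1$ and $c_A,c_B>0$,
\begin{equation}\label{e:main}
\Lambda_--C\ln(2+\Lambda_-)\le\Gamma^*(m,n,K)\le\big(\sqrt{\Lambda_+}+C\big)^2
\end{equation}
and
\begin{equation}\label{e:one}
\Gamma^*(m,n,K)\ge\frac{c_A}{c_A+c_B}\big(\Lambda_+-C\ln(2+\Lambda_+)\big).
\end{equation}
In particular,
\begin{equation}\label{e:order}
C^{-1}\ln\big(2\min\{m,n,K\}\big)\le\Gamma^*(m,n,K)\le C\ln\big(2\min\{m,n,K\}\big).
\end{equation}
Furthermore, every pair satisfies $\Gamma(A,B)\le\big(\sqrt{2\ln\rank(AB)}+C\big)^2$.
\end{theorem}

Inequality \eqref{e:order} solves Problem~1, with constants that do not depend on the noise levels. We point out three consequences.

First, the outer rotations in the factor-two theorem of \cite{Sao} cannot be dispensed with. No inner transform replaces them, even one that is chosen after seeing the data and is far from orthogonal.

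Second, the gap is governed by the smallest of the three dimensions, while the bound of \cite{Sao} grows with the largest. For instance, it stays bounded for matrix--vector products of any size.

Third, the two sides of \eqref{e:main} often agree to first order. As $\min\{n,K\}\to\infty$, we have $\Gamma^*\sim\Lambda_-$ if $\ln m\sim\ln n$ or if $K^2\le n$. In particular,
\[
\Gamma^*(N,N,N)=\ln N+O\big(\sqrt{\ln N}\big).
\]
By \eqref{e:one}, the supremum of $\Gamma^*$ over the noise levels is equivalent to $\Lambda_+$ in every shape.

Two points are left open. For fixed $c_A/c_B$ and very unbalanced shapes, we only locate the first-order term between $\Lambda_-$ and $\Lambda_+\le2\Lambda_-$. Also, the rotation that achieves $\ln N$ comes from an existence argument, and we give no efficient algorithm to find it.

\section{Probabilistic and Geometric Tools}\label{s:tools}

We use three published inequalities.
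\begin{description}
\item[(S)] \cite{Sidak} If $(\xi_1,\dots,\xi_J)$ is a centered Gaussian vector and $t_1,\dots,t_J>0$, then $\P(|\xi_j|\le t_j\text{ for all }j)\ge\prod_j\P(|\xi_j|\le t_j)$.
\item[(DS)] \cite[Theorem II.13]{DS} Let $d\ge k$ and $u>0$. With probability at least $1-2e^{-u^2/2}$, all singular values of a $d\times k$ standard Gaussian matrix are within $\sqrt k+u$ of $\sqrt d$.
\item[(M)] \cite[Theorem 5.17]{Meckes} Let $V$ be Haar distributed on $\mathrm{SO}(d)$, and let $f$ be $\beta$-Lipschitz for the Frobenius norm. Then $\P(f(V)\ge\E f(V)+u)\le\exp(-(d-2)u^2/(24\beta^2))$ for $u>0$.
\end{description}

\subsection{Random Rotations and Repeated Coordinates}\label{s:t1}

The first two items below are standard facts about the sphere. The last two give the elementary half of Theorem~\ref{t:flat}.

\begin{proposition}\label{p:basic}
Let $\theta$ be uniform on the unit sphere of $\R^d$.
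\begin{enumerate}
\item[(i)] If $|v_1|,\dots,|v_J|\le1$, then $\E\big(\max_j\sqrt d\,|\langle\theta,v_j\rangle|-\sqrt{2\ln(2J)}\big)_+^2\le2$.
\item[(ii)] The variable $\lambda=\sqrt d\,\theta_1$ satisfies $\E\lambda^4\le3$ and, for $\tau\ge1$,
\[
\E\exp\big(-(\tau^2-\lambda^2)_+/2\big)\le2\tau e^{-\tau^2/2}.
\]
\item[(iii)] If a family $z$ of $\R^K$ lies in a subspace of dimension $k$, identified isometrically with $\R^k$, then $F_K(z)^2\le(1+1/\lfloor K/k\rfloor)F_k(z)^2$.
\item[(iv)] If $z$ spans a space of dimension $r$, then $F_K(z)\le\sqrt{2\ln r}+C$.
\end{enumerate}
\end{proposition}

\subsection{Two Inequalities for Random Orthonormal Frames}\label{s:t2}

Our first inequality transfers (S) from Gaussian matrices to a few orthonormal vectors.

\begin{proposition}\label{p:sidak}
Let $L\ge2$, $\bar t\ge1$ and $d\ge16L^2\bar t^{\,2}$. Let $J$ be a fixed $L\times(L-1)$ matrix with orthonormal columns, and let $W$ be a uniformly distributed $d\times(L-1)$ matrix with orthonormal columns. For any $x_1,\dots,x_N\in\R^d$ and $t_1,\dots,t_N\in[1,\bar t\,]$,
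\[
\P\left(\|JW^\top x_i\|_\infty\le\frac{(t_i+1)|x_i|}{\sqrt d}\text{ for all }i\right)
\ge\exp\Big(-2L\sum_{i}e^{-t_i^2/2}\Big)-2\exp\Big(-\frac{d}{32L\bar t^{\,2}}\Big).
\]
\end{proposition}

When basis vectors are chosen so as to avoid peaks, energy could accumulate in the directions that have not been used yet. The second inequality shows that this is very unlikely if no direction carries much of the energy.

\begin{proposition}\label{p:energy}
Let $d\ge4$ and $1\le j_0\le d$. Let $h_1,\dots,h_N\in\R^d$ satisfy $\|\sum_ih_ih_i^\top\|\le\sigma^2$. For a Haar matrix $V\in\mathrm{SO}(d)$, let $\Pi_j$ be the orthogonal projection onto the span of its last $j$ columns, and set $\rho_i=\max_{j_0\le j\le d}\sqrt{d/j}\,|\Pi_jh_i|$. Then, for $u>0$,
\[
\P\left(\Big(\sum_i\rho_i^2\Big)^{1/2}\ge\Big(1+\sqrt{2/j_0}\Big)\Big(\sum_i|h_i|^2\Big)^{1/2}+u\right)
\le\exp\Big(-\frac{j_0u^2}{48\sigma^2}\Big).
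\]
\end{proposition}

\subsection{A Tight Frame that Cannot Be Flattened}\label{s:t3}

All our lower bounds come from the following statement.

\begin{proposition}\label{p:rigid}
There is a universal $k_0$ with the following property. For $k\ge k_0$, there exist $k^2$ vectors $a_i\in\R^k$ with $\sum_ia_ia_i^\top=I_k$ such that, for all $K\ge k$, $X\in\R^{k\times K}$ and $Y\in\R^{K\times k}$ with $XY=I_k$,
\[
K\,\|Y\|_F^2\sum_i\|X^\top a_i\|_\infty^2\ge(2\ln k-C\ln\ln k)\,k^2 .
\]
\end{proposition}

The frame does not depend on $K$. Hence adding coordinates does not help a linear encoder, in contrast with the nonlinear representations of \cite{LV}.

\section{Proofs}\label{s:proofs}

\subsection{Proofs Related to Section \ref{s:t1}}

\begin{proof}[Proof of Proposition \ref{p:basic}]
A standard Gaussian vector of $\R^d$ can be written $R\theta$, with $R$ independent of $\theta$. Jensen's inequality gives $\E R^{2p}\ge d^p$, so that $\E\lambda^{2p}\le\E\gamma^{2p}$ for every integer $p\ge1$. It follows that $\E\lambda^4\le3$, that $\E e^{u\lambda}\le e^{u^2/2}$ for all $u$, and that $\E e^{a\lambda^2/2}\le(1-a)^{-1/2}$ for $0\le a<1$.

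By a union bound, the maximum in (i) exceeds $\sqrt{2\ln(2J)}+u$ with probability at most $e^{-u^2/2}$. Integrating against $2u\,du$ gives (i). For (ii), use $(\tau^2-\lambda^2)_+\ge a(\tau^2-\lambda^2)$ with $a=1-\tau^{-2}$. The expectation is then at most $\tau e^{1/2}e^{-\tau^2/2}$.

For (iii), let $q=\lfloor K/k\rfloor$. Apply an optimal rotation of $\R^k$, repeat each coordinate $q$ times, divide by $\sqrt q$, and pad with zeros. This isometry extends to an element of $\mathrm O(K)$. It divides squared sup-norms by $q$, and $K/q\le k(1+1/q)$.

Finally, (i) applied to a Haar rotation shows that $F_K(z)\le\sqrt{2\ln(2K)}+\sqrt2$ for every family. Let $q_0=\lceil\ln(2r)\rceil$. If $K\le rq_0$, this bound is at most $\sqrt{2\ln r}+C$. Otherwise, (iii) with $k=r$ gives
\[
F_K(z)\le(1+1/q_0)^{1/2}\big(\sqrt{2\ln(2r)}+\sqrt2\big)\le\sqrt{2\ln r}+C .\qedhere
\]
\end{proof}

\subsection{Proofs Related to Section \ref{s:t2}}

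\begin{proof}[Proof of Proposition \ref{p:sidak}]
We may assume that the $x_i$ are unit vectors. Write $W=Z(Z^\top Z)^{-1/2}$, where $Z$ is a $d\times(L-1)$ standard Gaussian matrix. The coordinates of the vectors $JZ^\top x_i$ are jointly Gaussian and centered, with variances at most one. For $t\ge1$ we have $\P(|\gamma|>t)\le\min\{1/2,e^{-t^2/2}\}$, and so $\P(|\gamma|\le t)\ge\exp(-2e^{-t^2/2})$. By (S), the event
\[
\Omega'=\{\|JZ^\top x_i\|_\infty\le t_i\text{ for all }i\}
\]
has probability at least $\exp(-2L\sum_ie^{-t_i^2/2})$.

Set $\kappa=1/(\sqrt L\,\bar t\,)$ and $u=\kappa\sqrt d/4$. The assumption on $d$ gives $\sqrt L\le u$. By (DS), outside an event of probability $2\exp(-\kappa^2d/32)$, the singular values of $Z/\sqrt d$ are within $\kappa/2$ of $1$. In that case the matrix $\Delta=\sqrt d\,(Z^\top Z)^{-1/2}-I$ satisfies $\|\Delta\|\le\kappa$.

On $\Omega'$ we have $|Z^\top x_i|=|JZ^\top x_i|\le\sqrt L\,\bar t$. If moreover $\|\Delta\|\le\kappa$, then
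\[
\sqrt d\,\|JW^\top x_i\|_\infty\le\|JZ^\top x_i\|_\infty+|J\Delta Z^\top x_i|\le t_i+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:energy}]
Set $f(V)=(\sum_i\rho_i^2)^{1/2}$. Since $|\Pi_jh_i|$ is the norm of the last $j$ coordinates of $V^\top h_i$, we have
\[
|f(V)-f(V')|^2\le\frac d{j_0}\sum_i|(V-V')^\top h_i|^2\le\frac{d\sigma^2}{j_0}\|V-V'\|_F^2 .
\]

To bound the mean, let $\theta$ be uniform on the sphere, and let $S_j$ be the average of the last $j$ of the variables $d\theta_1^2,\dots,d\theta_d^2$. These variables are exchangeable, with mean $1$ and variance at most $2$. Their covariances are nonpositive because their sum is constant. Hence $(S_j)$ is a reverse martingale and $\mathrm{Var}(S_{j_0})\le2/j_0$. Doob's inequality gives $\E\max_{j\ge j_0}(S_j-1)^2\le8/j_0$. Therefore
\[
\E\rho_i^2\le\big(1+\sqrt{8/j_0}\big)|h_i|^2\le\big(1+\sqrt{2/j_0}\big)^2|h_i|^2 .
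\]
We conclude by Jensen's inequality and (M), using $d-2\ge d/2$.
\end{proof}

\subsection{Proofs Related to Section \ref{s:t3}}

\begin{proof}[Proof of Proposition \ref{p:rigid}]
Throughout, $k$ is larger than a universal constant. Set
\[
\ell=\ln k,\qquad N=k^2,\qquad p=\lfloor k/\ell\rfloor,\qquad h=\lceil N/\ell\rceil .
\]
Define $t'$ by $\P(|\gamma|>t')=\ell^3/k$, and let $t=t'-1/k$. The usual Gaussian tail bounds give
\begin{equation}\label{e:t}
2\ell-C\ln\ell\le t^2\le2\ell .
\end{equation}
Call a tuple $(x_1,\dots,x_p)$ of vectors of $\R^k$ \emph{admissible} if each $x_l$ is at distance at least $1$ from the span of its predecessors. Let $g_1,\dots,g_N$ be independent standard Gaussian vectors of $\R^k$, and let $S=N^{-1}\sum_ig_ig_i^\top$, which is almost surely invertible. We claim that, with positive probability, the following three properties hold together.
\begin{enumerate}
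\item[(a)] $\|S\|^{1/2}\le1+2/\sqrt k$. In particular, $|g_i|\le2k$ for all $i$.
\item[(b)] For each unit vector $u$, fewer than $h$ indices $i$ satisfy $|\langle g_i,u\rangle|\le1/k$.
\item[(c)] For each admissible tuple, fewer than $h$ indices $i$ satisfy $\max_l|\langle g_i,x_l\rangle|\le t$.
\end{enumerate}

By (DS), property (a) fails with probability at most $2e^{-k/2}$.

Take a $1/(2k^2)$-net of the unit sphere with at most $(5k^2)^k$ points. If (a) holds and (b) fails, some point $u'$ of the net satisfies $|\langle g_i,u'\rangle|\le2/k$ for $h$ indices. Since $\binom Nh\le(e\ell)^h$, this has probability at most $(5k^2)^k(2e\ell/k)^h$, which tends to $0$.

Suppose that (a) and (b) hold and that (c) fails for some tuple. Then $|x_l|\le tk\le k^2$ for every $l$, since otherwise $x_l/|x_l|$ would contradict (b). Consider the set of admissible tuples with $\max_l|x_l|\le k^2$, equipped with the distance $\max_l|x_l-x_l'|$. Fix in advance a maximal $1/(2k^2)$-separated subset of it. This subset is a net, it consists of admissible tuples, and it has at most $(5k^4)^{pk}$ elements by comparison of volumes. One of its elements $x'$ satisfies $\max_l|\langle g_i,x'_l\rangle|\le t'$ for $h$ indices.

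For a fixed admissible $x'$, the conditional law of $\langle g_1,x'_l\rangle$ given the preceding inner products is Gaussian with variance at least one. It gives mass at most $\P(|\gamma|\le t')$ to $[-t',t']$. Hence
\[
\P\big(\max_l|\langle g_1,x'_l\rangle|\le t'\big)\le\exp(-p\ell^3/k).
\]
Now $\ln(e\ell)\le p\ell^3/(2k)$ and $h\ge k^2/\ell$. So the probability that (a) and (b) hold while (c) fails is at most
\[
(5k^4)^{pk}(e\ell)^h\exp(-hp\ell^3/k)\le\exp\big(pk(5\ell-\ell^2/2)\big),
\]
which tends to $0$. This proves the claim.

Fix vectors satisfying (a)--(c), and set $a_i=(NS)^{-1/2}g_i$, so that $\sum_ia_ia_i^\top=I_k$. Given $XY=I_k$, let $X'=S^{-1/2}X$ and $Y'=YS^{1/2}$. Then
\[
X'Y'=I_k,\qquad X^\top a_i=N^{-1/2}X'^\top g_i,\qquad\|Y'\|_F\le(1+2/\sqrt k)\|Y\|_F .
\]
Denote the columns of $X'$ by $\xi_s$ and the rows of $Y'$ by $\eta_s$. For any orthogonal projection $\Pi$ of rank at least $k-p$,
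\[
k-p\le\tr(\Pi X'Y')=\sum_{s=1}^K\langle\Pi\xi_s,\eta_s\rangle\le\max_s|\Pi\xi_s|\;\sqrt K\,\|Y'\|_F .
\]
We can thus select $p$ columns of $X'$ one after another, each at distance at least $\delta=(k-p)/(\sqrt K\|Y'\|_F)$ from the span of those already selected. After division by $\delta$ they form an admissible tuple. By (c), $\|X'^\top g_i\|_\infty>t\delta$ for at least $(1-1/\ell)N$ indices. Therefore
\[
K\|Y\|_F^2\sum_i\|X^\top a_i\|_\infty^2\ge\frac{(1-1/\ell)^3}{(1+2/\sqrt k)^2}\,t^2k^2 ,
\]
and \eqref{e:t} completes the proof.
\end{proof}

\appendix
\section{Proofs of the Theorems}\label{s:app}

\subsection{Proofs Related to Section \ref{s:flat}}

\begin{proof}[Proof of Theorem \ref{t:flat}]
We begin with the converse. Let $k=\min\{K,\lfloor\sqrt N\rfloor\}$. If $k<k_0$, the claim is trivial for a suitable $C$. Otherwise, place the frame of Proposition~\ref{p:rigid} in the first $k$ coordinates of $\R^K$, and add zero vectors. For $U\in\mathrm O(K)$, apply that proposition with $Y$ equal to the first $k$ columns of $U$ and $X=Y^\top$. Since $\|Y\|_F^2=\sum_i|a_i|^2=k$, we obtain $F_K(z)^2\ge2\ln k-C\ln\ln k$. Finally, $\Lambda-2\ln2\le2\ln k\le\Lambda$.

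By Proposition~\ref{p:basic}(iv), it remains to prove that $F_K(z)\le\sqrt{\ln N}+C$. The same item allows us to assume that $N$ exceeds a universal constant, which is used below without further mention. We may also assume that $K\le N^2$. Indeed, for larger $K$, Proposition~\ref{p:basic}(iii) reduces the problem to dimension $N$ at the price of a factor $(1+1/N)^{1/2}$. Normalize the family so that $\sum_i|z_i|^2=1$, and set
\[
\ell=\lceil\ln N\rceil,\qquad M=\lceil\ell^4\sqrt N\rceil,\qquad\tau=\sqrt{2\ln(2M)} .
\]
Then $\tau\le\sqrt{\ln N}+C$ and $(\tau+1)^2\le2\ell$. If $K<\ell^2M$, Proposition~\ref{p:basic}(iv) already gives the result. We therefore assume that $K\ge\ell^2M$.

\medskip
\noindent\underline{Step 1: splitting the coordinates and the vectors.}
Let $q=\lfloor K/(\ell M)\rfloor\ge\ell$ and $G=qM$. Then $\ell G\le K\le(\ell+1)G$. Partition the $K$ coordinates into $G$ groups, whose sizes $L_g$ belong to $\{\ell,\ell+1\}$. Give each group a label $b(g)\in\{1,\dots,M\}$, each label being used $q$ times. Define the following objects in $\R^K$.
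\begin{itemize}
\item The unit vector $w_g$ equals $L_g^{-1/2}$ on group $g$ and $0$ elsewhere.
\item The unit vector $\bar w_b$ is $q^{-1/2}\sum_{g:\,b(g)=b}w_g$.
\item The space $\mathcal Z_g$ consists of the vectors supported on group $g$ whose coordinates sum to zero. The columns of the matrix $J_g$ form an orthonormal basis of it.
\end{itemize}
Let $E$ be spanned by $M$ leading eigenvectors of $\sum_iz_iz_i^\top$, and let $H=E^\perp$. Write $z_i=e_i+h_i$ with $e_i\in E$ and $h_i\in H$. Since the trace of $\sum_iz_iz_i^\top$ is one,
\begin{equation}\label{e:op}
\Big\|\sum_ih_ih_i^\top\Big\|\le\frac1M .
\end{equation}

\medskip
\noindent\underline{Step 2: a basis of $E$.}
Let $f_1,\dots,f_M$ be a Haar orthonormal basis of $E$. Set $\lambda_{bi}=\sqrt M\langle f_b,e_i\rangle/|e_i|$, with $\lambda_{bi}=0$ if $e_i=0$. Call the label $b$ \emph{good} if
\begin{equation}\label{e:good}
\sum_i\exp\big(-(\tau^2-\lambda_{bi}^2)_+/2\big)\le\ell^2\,\frac{N\tau}M ,
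\end{equation}
and \emph{bad} otherwise. By Proposition~\ref{p:basic}(ii), the left-hand side has mean at most $N\tau/M$. So a label is bad with probability at most $\ell^{-2}$, and the Cauchy--Schwarz inequality gives $\E[\lambda_{bi}^2\mathbf 1_{b\text{ bad}}]\le\sqrt3/\ell$. Set $\omega_i=(\max_b|\lambda_{bi}|-\tau)_+$. Proposition~\ref{p:basic}(i) gives $\E\omega_i^2\le2$. By Markov's inequality, applied twice, we can fix a basis for which
\begin{equation}\label{e:low}
\sum_i\sum_{b\text{ bad}}\langle f_b,e_i\rangle^2\le\frac6\ell,
\qquad
\sum_i\omega_i^2|e_i|^2\le6 .
\end{equation}

For bad labels we now redefine $\lambda_{bi}=0$. Then \eqref{e:good} holds for every label, and we still have $|\lambda_{bi}|\le\tau+\omega_i$. We define the thresholds
\[
t_{bi}=1+\sqrt{(\tau^2-\lambda_{bi}^2)_+}\in[1,\tau+1].
\]
Using \eqref{e:good}, $N\le M^2/\ell^8$ and $\tau\le\ell$, we get for every $b$
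\begin{equation}\label{e:cost}
\sum_ie^{-t_{bi}^2/2}\le\frac M{\ell^5}.
\end{equation}

\medskip
\noindent\underline{Step 3: a basis of $H$.}
Identify $H$ with $\R^d$, where $d=K-M\ge(\ell-1)G$, and let $V$ be Haar distributed on $\mathrm{SO}(d)$. Cut its columns into consecutive blocks $W_1,\dots,W_G$ with $L_1-1,\dots,L_G-1$ columns. This uses $K-G$ columns and leaves $j_0=G-M\ge G/2$ of them. Let $j_g\ge j_0$ be the number of columns from the start of $W_g$ onwards. We use the notations $\Pi_j$ and $\rho_i$ of Proposition~\ref{p:energy}, and consider the events
\[
\Omega_g=\left\{\|J_gW_g^\top h_i\|_\infty\le\frac{(t_{b(g),i}+1)\,|\Pi_{j_g}h_i|}{\sqrt{j_g}}\text{ for all }i\right\}.
\]

Given $W_1,\dots,W_{g-1}$, the projection $\Pi_{j_g}$ is known and $W_g$ is a uniform orthonormal frame in its range. We apply Proposition~\ref{p:sidak} in this range, with $L=L_g\le2\ell$ and $\bar t=\tau+1\le\sqrt{2\ell}$. Its hypothesis holds because $j_g\ge\ell M/2$. By \eqref{e:cost},
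\[
\P(\Omega_g\mid W_1,\dots,W_{g-1})\ge e^{-4M/\ell^4}-2e^{-M/(256\ell)}\ge e^{-5M/\ell^4}.
\]
Since $\Omega_g$ depends only on $W_1,\dots,W_g$, it follows that
\[
\P\Big(\bigcap_g\Omega_g\Big)\ge\exp\big(-5GM/\ell^4\big).
\]

On the other hand, apply Proposition~\ref{p:energy} with \eqref{e:op} and $u=1/\ell$. As $\sqrt{2/j_0}\le1/\ell$, the inequality
\begin{equation}\label{e:rho}
\Big(\sum_i\rho_i^2\Big)^{1/2}\le\Big(\sum_i|h_i|^2\Big)^{1/2}+\frac2\ell
\end{equation}
fails with probability at most $\exp(-GM/(96\ell^2))$. This is smaller than the probability of $\bigcap_g\Omega_g$. We can therefore fix $V$ for which \eqref{e:rho} and all the events $\Omega_g$ hold. In particular,
\begin{equation}\label{e:rho2}
\sum_i\rho_i^2\le4,\qquad\Big(\sum_i(|e_i|^2+\rho_i^2)\Big)^{1/2}\le1+\frac2\ell .
\end{equation}

\medskip
\noindent\underline{Step 4: the main part of the rotation.}
Define
\[
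U_0=\sum_{b\text{ good}}\bar w_bf_b^\top+\sum_{g=1}^GJ_gW_g^\top .
\]
The vectors $\bar w_b$ and the spaces $\mathcal Z_g$ are mutually orthogonal, so $U_0$ is a partial isometry. Consider a coordinate in a group $g$ with label $b$. By $\Omega_g$, this coordinate of $U_0z_i$ has absolute value at most
\[
\frac{|\lambda_{bi}||e_i|}{\sqrt{MqL_g}}+\frac{(t_{bi}+1)\rho_i}{\sqrt d}
\le\frac{|\lambda_{bi}||e_i|+(t_{bi}+1)\rho_i}{\sqrt{(\ell-1)G}} .
\]
Set $\mu=\min\{|\lambda_{bi}|,\tau\}$. Then $|\lambda_{bi}|\le\mu+\omega_i$ and $t_{bi}+1=2+\sqrt{\tau^2-\mu^2}$. By the Cauchy--Schwarz inequality in $\R^2$, the last numerator is at most
\[
\tau\sqrt{|e_i|^2+\rho_i^2}+\omega_i|e_i|+2\rho_i ,
\]
which does not depend on the coordinate. Minkowski's inequality, \eqref{e:low} and \eqref{e:rho2} now give
\begin{equation}\label{e:U0}
\Big(K\sum_i\|U_0z_i\|_\infty^2\Big)^{1/2}
\le\sqrt{\frac{\ell+1}{\ell-1}}\,\Big(\tau\Big(1+\frac2\ell\Big)+\sqrt6+4\Big)\le\tau+C .
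\end{equation}

\medskip
\noindent\underline{Step 5: completing the rotation.}
The kernel $\mathcal S$ of $U_0$ is spanned by the bad vectors $f_b$ and the last $j_0$ columns of $V$. The orthogonal complement $\mathcal S'$ of the range of $U_0$ is contained in the span of the vectors $w_g$. Both spaces have the same dimension $D\ge j_0\ge G/2$. Let $y_i$ be the projection of $z_i$ onto $\mathcal S$. Since $j_0/d\le G/K\le1/\ell$, inequalities \eqref{e:low} and \eqref{e:rho2} give
\[
\sum_i|y_i|^2\le\frac6\ell+\frac{j_0}d\sum_i\rho_i^2\le\frac{10}\ell .
\]

Let $O$ be a uniformly random isometry from $\mathcal S$ onto $\mathcal S'$, extended by zero on $\mathcal S^\perp$. Then $U=U_0+O$ is orthogonal. The vector $Oz_i=Oy_i$ is constant on each group $g$, where it takes the value $\langle Oy_i,w_g\rangle/\sqrt{L_g}$. We apply Proposition~\ref{p:basic}(i) in $\mathcal S'$ to the projections of the vectors $w_g$. Since $K/(D\ell)\le4$ and $G\le N^2$, we obtain
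\[
\E\Big[K\sum_i\|Oz_i\|_\infty^2\Big]\le\frac K{D\ell}\big(\sqrt{2\ln(2G)}+\sqrt2\big)^2\sum_i|y_i|^2\le C .
\]
Fix $O$ for which the sum is at most its mean. Together with \eqref{e:U0} and Minkowski's inequality, this yields $F_K(z)\le\tau+C\le\sqrt{\ln N}+C$.
\end{proof}

\subsection{Proofs Related to Section \ref{s:gap}}

\begin{proof}[Proof of Theorem \ref{t:gap}]
\underline{Upper bounds.}
The family in \eqref{e:red} has at most $2m$ members and spans a space of dimension $\rank(AB)\le\min\{n,K\}$. Theorem~\ref{t:flat} thus gives both the bound in terms of the rank and the upper bound in \eqref{e:main}.

\medskip
\noindent\underline{Lower bound in \eqref{e:main}.}
Let $k=\min\{K,\lfloor\sqrt n\rfloor\}$, so that $\Lambda_--2\ln2\le2\ln k\le\Lambda_-$. We may assume that $k\ge k_0$. Let $A_0\in\R^{k^2\times k}$ have as rows the vectors $a_i$ of Proposition~\ref{p:rigid}, so that $A_0^\top A_0=I_k$. Padding with zeros to the required sizes, set
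\[
A=\begin{pmatrix}A_0&0\\0&0\end{pmatrix},\qquad
B=\begin{pmatrix}A_0^\top&0\\0&0\end{pmatrix}.
\]
The nonzero block of $AB$ is an orthogonal projection of rank $k$, and so $\|AB\|_*=k$.

Let $T\in\mathrm{GL}(K)$. Denote by $X$ the first $k$ rows of $T$ and by $Y$ the first $k$ columns of $T^{-1}$, so that $XY=I_k$. Apart from zeros, the rows of $AT$ are the vectors $X^\top a_i$ and the columns of $T^{-1}B$ are the vectors $Ya_i$. Moreover, $\|AT\|_F=\|X\|_F$ and $\|T^{-1}B\|_F=\|Y\|_F$. Hence
\[
\Phi(T)=c_A\|Y\|_F^2\sum_i\|X^\top a_i\|_\infty^2+c_B\|X\|_F^2\sum_i\|Ya_i\|_\infty^2 .
\]
Apply Proposition~\ref{p:rigid} to the pairs $(X,Y)$ and $(Y^\top,X^\top)$. We get
\[
K\Phi(T)\ge(c_A+c_B)(2\ln k-C\ln\ln k)\,k^2
\]
for every $T$, that is, $\Gamma(A,B)\ge2\ln k-C\ln\ln k$.

\medskip
\noindent\underline{Inequality \eqref{e:one}.}
Take instead $k=\min\{K,n,\lfloor\sqrt m\rfloor\}$, so that $\Lambda_+-2\ln2\le2\ln k\le\Lambda_+$. Again we may assume that $k\ge k_0$. Define $A$ as above, and let $B$ be $I_k$ padded with zeros. We still have $\|AB\|_*=k$ and $\|T^{-1}B\|_F=\|Y\|_F$. Keeping only the first term of $\Phi(T)$ and applying Proposition~\ref{p:rigid} gives the claim.

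\medskip
\noindent\underline{Inequality \eqref{e:order}.}
We have $\ln\min\{n,K\}\le\Lambda_-\le\Lambda_+\le2\ln\min\{n,K\}$. The upper bound therefore follows from \eqref{e:main}. So does the lower bound when $\min\{n,K\}$ exceeds a universal constant. In the remaining cases it follows from $\Gamma^*\ge1$.
\end{proof}

\end{document}
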